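# Approximate amenability, bounded approximate identities, and Segal algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi and Ghahramani showed that a Banach algebra containing a separated, unbounded, multiplier-bounded configuration is not approximately amenable. We remove the exact orthogonality relations from this criterion, and we prove a companion theorem that produces bounded approximate identities. It follows that no proper symmetric Segal algebra on a locally compact group is approximately amenable, that approximate amenability of the Fourier algebra $A(G)$ forces $G$ to be amenable, and that $A(G)^{**}$ is approximately amenable only for finite $G$. We also construct a proper Segal algebra that is approximately amenable, disproving a conjecture of Ghahramani.

## 1. Introduction

A Banach algebra $A$ is *approximately amenable* if every continuous derivation from $A$ into a dual Banach bimodule is a pointwise norm limit of a net of inner derivations [GL]. It is *boundedly approximately amenable* if the net can always be chosen bounded in operator norm. The multiplier seminorm of $a\in A$ is
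$$\|a\|_M=\sup_{y\in A,\ \|y\|\le1}\max(\|ay\|,\|ya\|).$$
Approximate identities are two-sided unless stated otherwise.

### Previous results

Following the work of Dales, Loy and Zhang on $\ell^p$ [DLZ], Choi and Ghahramani [CG, Theorem 2.5] proved that $A$ is not approximately amenable if it contains a *SUM configuration*. This consists of sequences $(u_n)$ and $(p_n)$ with
$$u_jp_k=p_ku_j=\delta_{jk}u_j,\qquad \|u_n\|\to\infty,\qquad \sup_n(\|u_n\|_M+\|p_n\|_M)<\infty .$$
The best related results known to us are the following.

* If $A$ is **boundedly** approximately amenable, then $\|\cdot\|$ and $\|\cdot\|_M$ are equivalent. If it also has multiplier-bounded left and right approximate identities, it has a bounded approximate identity (Choi, Ghahramani and Zhang [CGZ, §3]).
* A boundedly approximately amenable algebra need not have a bounded approximate identity (Ghahramani and Read [GR]).
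* Ghahramani conjectured that no proper Segal algebra on a locally compact group is approximately amenable; see [A2] and the question in [Z, §4]. After partial results of Dales and Loy [DL], this was proved for $\mathbb R^d$ and $\mathbb T^d$ in [CG]. Alaghmandan proved it for abelian groups [A1] and then for SIN groups [A2].
* $A(G)$ is not approximately amenable if $G$ contains the free group $\mathbb F_2$ as a closed subgroup [CGZ, §4]. **Bounded** approximate amenability of $A(G)$ forces $G$ to be amenable, and that of $A(G)^{**}$ forces $G$ to be finite [CG, §6].

### New results

**Definition.** A linear subspace $E\subseteq A$, not necessarily closed, is *tame* if for each finite $X\subseteq E$ there is a sequence $(e_j)$ in $A$ such that
$$\sup_j\|e_j\|_M<\infty,\qquad e_jx\to x,\quad xe_j\to x\quad(x\in X).$$

The bound may depend on $X$. Thus $E$ is tame if every finite $X\subseteq E$ has a *local unit*, that is, an $e\in A$ with $ex=xe=x$ for $x\in X$. Also, $A$ itself is tame if it has a multiplier-bounded approximate identity.

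**Theorem A.** *Let $A$ be an approximately amenable Banach algebra and $E\subseteq A$ a tame subspace.*

**(a)** *There is $C$ such that $\|x\|\le C\|x\|_M$ for all $x\in E$.*

**(b)** *Suppose that $E$ is dense, and that $A$ is commutative or, more generally, has a central approximate identity. Then $A$ has a bounded approximate identity.*

Part (a) contains the theorem of Choi and Ghahramani, because in a SUM configuration $p_1+\dots+p_n$ is a local unit for $u_1,\dots,u_n$. It needs no orthogonality, no exact identities, and no uniform bound on the $p_n$. Part (b) has content even when the norm equals the multiplier norm, in which case no SUM configuration exists.

**Theorem B.** *Let $G$ be any locally compact group.*

1. *In an approximately amenable Banach algebra, every multiplier-bounded approximate identity is bounded.*
2. *No proper symmetric Segal algebra on $G$ is approximately amenable.*
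3. *Every approximately amenable, regular, Tauberian Banach function algebra has a bounded approximate identity.*
4. *Let $1<p<\infty$. If the Figà-Talamanca–Herz algebra $A_p(G)$ is approximately amenable, then $G$ is amenable. This includes $A(G)=A_2(G)$. For discrete $G$ the converse holds.*
5. *$A(G)^{**}$, with the first Arens product, is approximately amenable if and only if $G$ is finite.*
6. *Let $Y$ be any Banach space. If a nonzero Banach ideal of $\mathcal B(Y)$ is approximately amenable, its norm is equivalent to the operator norm on the finite-rank operators.*

Symmetry cannot be omitted in (2).

**Theorem C.** *There is a compactly generated, unimodular, metabelian group $G$ and a proper Segal algebra on $G$ that is boundedly approximately amenable. In particular, Ghahramani's conjecture is false.*

The introductions of [CG] and [CGZ] say that no proper Segal algebra is boundedly approximately amenable. The result proved in [CGZ, §3] concerns symmetric Segal algebras, and is consistent with Theorem C. Our example also shows that centrality cannot be omitted from Theorem A(b). We do not know whether the tameness hypotheses in Theorem A can be dropped.

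The telescoping in Lemma 2.1 comes from [CG]. The new ingredient is to replace orthogonality by a single relation $ab=pq$, which we construct as a limit of trivial relations.

## 2. An obstruction to approximate amenability

Let $A^\#=\mathbb C1\oplus A$ have the norm $\|\lambda1+a\|=|\lambda|+\|a\|$, and put $\varphi(\lambda1+a)=\lambda$. Write $\Delta$ for the multiplication map on a projective tensor square. We use the following characterization ([GL, Proposition 2.6] with [GLZ, Theorem 2.1]).

> $A$ is approximately amenable if and only if, for each finite $X\subseteq A$ and $\varepsilon>0$, there is $d\in A^\#\widehat\otimes A^\#$ with $\Delta(d)=1$ and $\|xd-dx\|\le\varepsilon$ for $x\in X$.

Given such a $d$, put $v=(\mathrm{id}\otimes\varphi)d$ and $w=(\varphi\otimes\mathrm{id})d$. Then $v,w\in1+A$, and for $x\in A$,
$$(\mathrm{id}\otimes\varphi)(xd-dx)=xv,\qquad(\varphi\otimes\mathrm{id})(xd-dx)=-wx.\tag{1}$$
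In particular, an approximately amenable algebra has a left and a right approximate identity.

For $f\in A^*$ and $a\in A$, define $f\cdot a,\ a\cdot f\in A^*$ by $(f\cdot a)(y)=f(ay)$ and $(a\cdot f)(y)=f(ya)$. **All functionals on $A$, including these, are extended to $A^\#$ by the value $0$ at $1$.** This preserves their norms.

For pairs $P=(a,p)$ and $Q=(b,q)$ in $A\oplus_1A$, put
$$\begin{aligned}\sigma(f,P)&=|f(a)-1|+|f(p)|+\|f\cdot a\|+\|f\cdot p\|,\\ \tau(f,Q)&=|f(b)-1|+|f(q)|+\|b\cdot f\|+\|q\cdot f\|.\end{aligned}$$
Both are Lipschitz functions of the pair, with constant $2\|f\|$.

**Lemma 2.1.** *Let $P=(a,p)$ and $Q=(b,q)$ satisfy $ab=pq$, and let $(f_n)_{n\ge1}\subseteq A^*$. Put $s_n=\sigma(f_n,P)$ for odd $n$ and $s_n=\tau(f_n,Q)$ for even $n$. If $s_n\to0$ and*
$$\Sigma:=\sum_n\big(s_n\|f_{n+1}\|+s_{n+1}\|f_n\|\big)<\infty,$$
*then $A$ is not approximately amenable.*

*Proof.* Suppose that it is. Given $\varepsilon>0$, choose $d,v,w$ as above for $X=\{a,b,p,q\}$, and put $Dx=xd-dx$. Since $D$ is a derivation,
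$$a\,Db+(Da)\,b=p\,Dq+(Dp)\,q.\tag{2}$$
For $g,h\in A^*$, $x\in A$ and $m\in A^\#\widehat\otimes A^\#$ we have
$$\begin{aligned}(g\otimes h)(xm)&=g(x)\,(\varphi\otimes h)(m)+((g\cdot x)\otimes h)(m),\\(g\otimes h)(mx)&=h(x)\,(g\otimes\varphi)(m)+(g\otimes(x\cdot h))(m).\end{aligned}$$
Together with (1), these identities give
$$\begin{aligned}|(g\otimes h)(a\,Db-p\,Dq)+h(wb)|&\le\varepsilon\,\sigma(g,P)\|h\|,\\|(g\otimes h)((Da)b-(Dp)q)-g(av)|&\le\varepsilon\,\tau(h,Q)\|g\|.\end{aligned}$$
By (2), it follows that
$$|g(av)-h(wb)|\le\varepsilon\big(\sigma(g,P)\|h\|+\tau(h,Q)\|g\|\big).\tag{3}$$

Put $t_n=f_n(av)$ for odd $n$ and $t_n=f_n(wb)$ for even $n$. By (3), $\sum_n|t_{n+1}-t_n|\le\varepsilon\Sigma$. By (1), $|t_1|\le\varepsilon\|f_1\|$.

For odd $n$ we have $t_n=f_n(a)+(f_n\cdot a)(v-1)$, so $|t_n-1|\le s_n\|v\|$. Likewise $|t_n-1|\le s_n\|w\|$ for even $n$. Hence $t_n\to1$, and so $1\le\varepsilon(\|f_1\|+\Sigma)$. This is false for small $\varepsilon$. ∎

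The next proposition constructs the data of Lemma 2.1. It is essential that the constant in (R) does not depend on $y$ or $\eta$.

**Proposition 2.2.** *Let $E$ and $Z$ be linear subspaces of a Banach algebra $A$ with the following properties.*

**(U)** *For all $\alpha,\beta\in E$ and $\eta>0$ there is $e\in Z$ with $\|\alpha-\alpha e\|+\|\beta-e\beta\|\le\eta$.*

**(R)** *For each $\alpha\in E$ there is $C_R(\alpha)<\infty$ such that, for all $y\in Z$ and $\eta>0$, there are $x\in E$ and $g\in A^*$ with*
$$\|x\|\le1,\qquad\|xy\|\le1,\qquad\|g\|\le C_R(\alpha),\qquad g(x)=1,$$
$$\|g\cdot x\|+\|g\cdot\alpha\|+|g(\alpha)|\le\eta.$$

**(L)** *Condition (R) holds in the opposite algebra $A^{\rm op}$, with constants $C_L(\cdot)$.*

*Then $A$ is not approximately amenable.*

*Proof.* A *state* is a triple $(\alpha,\beta,z)$ with $\alpha,\beta\in E$ and $z\in\mathbb C1+Z$. It determines pairs
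$$P=(a,p)=(\alpha z,\ \alpha(1-z)),\qquad Q=(b,q)=((1-z)\beta,\ z\beta),$$
and these satisfy $ab=pq$. We describe two ways to modify a state.

**Odd move.** *Given a state $(\alpha,\beta,z)$ and $c,\eta>0$, there are a state $(\alpha',\beta,z')$, with pairs $P',Q'$, and $f\in A^*$ such that*
$$\|P'-P\|\le c,\quad\|Q'-Q\|\le\eta,\quad\|f\|\le4C_R(\alpha)/c,\quad\sigma(f,P')\le\eta.$$

To see this, put $t=c/4$ and
$$z'=z+(1-\varphi(z))(1-e).$$
By (U), we can choose $e\in Z$ so that replacing $z$ by $z'$ changes $P$ by at most $t$ and $Q$ by at most $\eta$. Since $\varphi(z')=1$, the element $y=1-z'$ lies in $Z$.

Apply (R) to $\alpha$, $y$ and a number $\eta'>0$, obtaining $x$ and $g$. Put $\alpha'=\alpha+tx$ and $f=g/t$. Replacing $\alpha$ by $\alpha'$ leaves the second pair unchanged. It adds $t(x-xy,\,xy)$, of norm at most $3t$, to the first pair. This proves the first three estimates.

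For the fourth, note that $P'=(\alpha'-\alpha'y,\ \alpha'y)$ and
$$|f(\alpha')-1|+\|f\cdot\alpha'\|\le(1+t^{-1})\eta',\qquad|f(\alpha'y)|+\|f\cdot(\alpha'y)\|\le2\|y\|\,\|f\cdot\alpha'\|.$$
Thus $\sigma(f,P')\le(1+4\|y\|)(1+t^{-1})\eta'$, which is at most $\eta$ if $\eta'$ is small enough.

**Even move.** Pass to $A^{\rm op}$ and apply the odd move to $(\beta,\alpha,1-z)$. This gives a state $(\alpha,\beta',z')$ and $f\in A^*$ with
$$\|Q'-Q\|\le c,\quad\|P'-P\|\le\eta,\quad\|f\|\le4C_L(\beta)/c,\quad\tau(f,Q')\le\eta.$$

**Iteration.** Start from $(\alpha_0,\beta_0,z_0)=(0,0,0)$. At step $n\ge1$, make the move of the same parity as $n$, with parameters $c_n,\eta_n$ defined below. This produces a state $(\alpha_n,\beta_n,z_n)$, pairs $P_n,Q_n$, and a functional $f_n$.

Let $C_n=C_R(\alpha_{n-1})$ for odd $n$ and $C_n=C_L(\beta_{n-1})$ for even $n$. Odd moves fix $\beta$ and even moves fix $\alpha$. Hence **both $C_n$ and $C_{n+1}$ are known before step $n$**. We may therefore define $L_0=1$ and
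$$c_n=2^{-n}L_{n-1}^{-2},\qquad L_n=\max(L_{n-1},\,4C_n/c_n),\qquad\eta_n=2^{-n}L_{n+1}^{-2}.$$
Then $\|f_n\|\le L_n$. Step $n$ changes each pair by at most $2^{-n}$. So the pairs converge to limits $P=(a,p)$ and $Q=(b,q)$, and $ab=pq$.

Let $n$ be odd. An even step $k>n$ changes the first pair by at most $\eta_k$. An odd step $k>n$ has $k\ge n+2$ and changes it by at most $c_k$. In both cases the change is at most $2^{-k}L_{n+1}^{-2}$. Hence $\|P-P_n\|\le\eta_n$, and
$$s_n=\sigma(f_n,P)\le\eta_n+2L_n\eta_n\le3\cdot2^{-n}/L_{n+1}.$$
The same bound holds for $s_n=\tau(f_n,Q)$ when $n$ is even. Since $\|f_k\|\le L_{n+1}$ for $k\le n+1$, Lemma 2.1 applies. ∎

## 3. Proof of Theorem A

### Part (a)

Suppose that $E$ contains unit vectors of arbitrarily small multiplier norm. We verify the hypotheses of Proposition 2.2 with $Z=A$. Tameness gives (U). Our assumptions also hold in $A^{\rm op}$, so it suffices to prove (R).

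Fix $\alpha\in E$. Let $(e_j)$ be a sequence as in the definition of tameness for $\{\alpha\}$, and put $K=\sup_j\|e_j\|_M$. Given $y\in A$ and $\eta>0$, choose $e=e_j$ with $\|(1-e)\alpha\|\le\eta/8$. Then choose a unit vector $x\in E$ with $\|x\|_M$ so small that
$$\|xy\|\le1,\qquad\|ex\|\le\tfrac12,\qquad2(1+K)\|x\|_M\le\eta/2.$$
As $\|(1-e)x\|\ge\frac12$, there is $f\in A^*$ with $\|f\|\le2$ and $f((1-e)x)=1$. Define $g(s)=f((1-e)s)$ for $s\in A$. Then $g(x)=1$ and
$$\|g\|\le2(1+K),\qquad\|g\cdot x\|\le\eta/2,\qquad\|g\cdot\alpha\|+|g(\alpha)|\le4\|(1-e)\alpha\|\le\eta/2.$$
So (R) holds with $C_R(\alpha)=2(1+K)$, and Proposition 2.2 gives a contradiction. ∎

### Part (b)

By (1), a commutative approximately amenable algebra has an approximate identity, which is central. So assume that $A$ has a central approximate identity, and let $Z$ be the centre of $A$. Then (U) holds.

Suppose that $A$ has no bounded approximate identity. Then it has no bounded right approximate identity. Indeed, if $(e_i)$ were one, then $e_i(cx)=(ce_i)x\to cx$ for $c\in Z$ and $x\in A$. Such products $cx$ are dense, so $(e_i)$ would be two-sided. Likewise $A$ has no bounded left approximate identity. By symmetry, it again suffices to prove (R).

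By (a) and density, the norm and the multiplier norm are equivalent on $A$. The sequences in the definition of tameness are therefore norm bounded. For a nonempty finite $X\subseteq E$, write $\|Xv\|=\max_{x\in X}\|xv\|$, and define
$$m(X)=\sup_{\delta>0}\ \inf\{\|v\|:\ v\in1+A,\ \|Xv\|\le\delta\}.$$
Each $m(X)$ is finite, and $m(X)$ increases with $X$. Moreover $\sup_Xm(X)=\infty$, since otherwise density of $E$ would give a bounded right approximate identity.

Fix $\alpha\in E$. There is $K$ such that $\|(1-e)\alpha\|$ can be made arbitrarily small with $e\in A$ and $\|1-e\|\le K$. Given $y\in Z$ and $\eta>0$, fix such an $e$ with $\|(1-e)\alpha\|\le\eta/8$. Put
$$L=2/\eta,\qquad\theta=\frac1{8(1+L)}.$$
Choose $e_0,y_0\in E$ with $\|e-e_0\|\le\theta$ and $\|y-y_0\|\le\theta$. Then choose a finite $X\subseteq E$ containing $e_0$ and $y_0$ such that $m=m(X)$ satisfies
$$\theta m\ge\max(\|e_0\|+1,\ \|y_0\|+1,\ L+2).$$

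By the definition of $m$, there is $\delta\in(0,1]$ such that $\|u\|\ge m-1$ whenever $u\in1+A$ and $\|Xu\|\le\delta$. There is also $v\in1+A$ with
$$\|v\|\le m+1,\qquad\|Xv\|\le\delta/(1+L).$$
Put $x_0=(1-v)/m\in A$. Since $\|v\|=1+\|1-v\|$, we have $\|x_0\|\le1$.

Let $s\in A$ with $\|s\|\le L$. Then $\|Xv(1+s)\|\le\delta$, so $\|v(1+s)\|\ge m-1$. Consequently
$$\|x_0(1+s)\|\ge\frac{m-1-(1+L)}m\ge1-\theta.\tag{4}$$
Also,
$$\|ex_0\|\le\theta+\frac{\|e_0\|+\|e_0v\|}m\le2\theta.$$
In the same way, since $y$ is central, $\|x_0y\|=\|yx_0\|\le2\theta$.

Choose $x\in E$ with $\|x\|\le1$, so close to $x_0$ that $\|xy\|\le1$ and $\|(1-e)x-x_0\|\le3\theta$. By (4), every point of the convex set
$$\{(1-e)x(1+s):\ s\in A,\ \|s\|\le L\}$$
has norm at least $1-\theta-3\theta(1+L)\ge\frac12$. By the Hahn–Banach theorem, there is $f\in A^*$ of norm one with $\operatorname{Re}f\ge\frac12$ on this set.

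Define $g_0(s)=f((1-e)s)$ for $s\in A$. Taking the infimum over $\|s\|\le L$ gives
$$\operatorname{Re}g_0(x)\ge\tfrac12+L\|g_0\cdot x\|.$$
Hence $g=g_0/g_0(x)$ satisfies $g(x)=1$ and
$$\|g\|\le2K,\qquad\|g\cdot x\|\le1/L=\eta/2,\qquad\|g\cdot\alpha\|+|g(\alpha)|\le4\|(1-e)\alpha\|\le\eta/2.$$
So (R) holds with $C_R(\alpha)=2K$, and Proposition 2.2 gives a contradiction. ∎

## 4. Proof of Theorem B

By a *Banach ideal* of a Banach algebra $B$ we mean a two-sided ideal $S$ with a Banach algebra norm such that, for some $C$,
$$\|s\|_B\le C\|s\|_S,\qquad\max(\|bs\|_S,\|sb\|_S)\le C\|b\|_B\|s\|_S\quad(b\in B,\ s\in S).$$
The multiplier norm of $S$ is then at most $C\|\cdot\|_B$.

Banach function algebras are considered on their character spaces. Such an algebra is *Tauberian* if its compactly supported elements are dense. In a regular algebra, each compact set admits a compactly supported element equal to $1$ on that set, and an ideal with empty hull contains all compactly supported elements.

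**Proof of (1).** Apply Theorem A(a) with $E=A$. ∎

A symmetric Segal algebra is a dense Banach ideal of $L^1(G)$ [R]. So (2) is a case of the next result.

**Proposition 4.1.** *Let $S$ be a dense, approximately amenable Banach ideal of $B$. If $B$ has a bounded approximate identity, or if $B$ is a regular Tauberian Banach function algebra, then $S=B$.*

*Proof.* In the first case, density gives a bounded approximate identity $(e_i)$ of $B$ that lies in $S$. It is multiplier-bounded in $S$. For $s,t\in S$,
$$\|e_ist-st\|_S\le C\|e_is-s\|_B\|t\|_S\to0,$$
and similarly $ste_i\to st$. Products are dense in $S$, because $S$ has a left approximate identity. Hence $(e_i)$ is an approximate identity for $S$, and $E=S$ is tame.

In the second case, $S$ has empty hull, so it contains the space $E$ of compactly supported elements of $B$. This space has local units in $S$, so it is tame.

In both cases $E$ is dense in $B$, and Theorem A(a) shows that the norms of $S$ and $B$ are equivalent on $E$. Since $S$ is complete, $S=B$. ∎

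The second case applies to $B=A(G)$ for every $G$; for amenable $G$ this is in [A1]. Theorem B(1) also recovers the theorem of [A2]. On a SIN group, every Segal algebra $S$ has a central, $L^1$-bounded approximate identity $(e_i)$ [KR]. If $S$ is approximately amenable, $(e_i)$ is bounded in $S$. Then $\|s\|_S=\lim_i\|s*e_i\|_S\le C'\|s\|_1$, and so $S=L^1(G)$.

**Proof of (3).** The compactly supported elements form a dense tame subspace. Apply Theorem A(b). ∎

**Proof of (4).** The algebra $A_p(G)$ is regular and Tauberian with character space $G$. By the Leptin–Herz theorem, it has a bounded approximate identity if and only if $G$ is amenable [H]. So (3) gives the first assertion.

The converse for discrete $G$ is the standard construction for sequence algebras (compare [DLZ], and [GS] for $p=2$). Let $e$ run through a bounded approximate identity of finitely supported functions, and put
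$$d=(1-e)\otimes(1-e)+\sum_{s\in G}(2e(s)-e(s)^2)\,1_{\{s\}}\otimes1_{\{s\}}.$$
Then $\Delta(d)=1$ and $\|xd-dx\|\le2\|1-e\|\,\|x-xe\|\to0$. ∎

**Proof of (5).** Finite groups clearly have the property. For the converse we follow [CG, §6], using (3) in place of the one step there that needs boundedness.

Suppose that $A(G)^{**}$ is approximately amenable. Approximate amenability passes from a second dual to the algebra [GL, §2], so $A(G)$ has a bounded approximate identity by (3). Hence $A(G)^{**}$ has a right identity $u$. It also has a left approximate identity $(n_j)$, so
$$uF=\lim_jn_juF=\lim_jn_jF=F\qquad(F\in A(G)^{**}).$$
Thus $A(G)^{**}$ is unital, which forces $G$ to be compact [L, Proposition 3.2(b)].

Let $n$ be a topological invariant mean on $VN(G)$. Then $Fn=F(I)n$ for all $F\in A(G)^{**}$, so $J=nA(G)^{**}$ is a closed, complemented, two-sided ideal. Such an ideal in an approximately amenable algebra has a right approximate identity $(r_i)$ [GL, Corollary 2.4].

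If $m$ is any topological invariant mean, then $m=nm\in J$ and $mr_i=mnr_i=r_i$. So $m=\lim_ir_i$, and the topological invariant mean is unique. This forces $G$ to be discrete [LL, Corollary 4.11]. Hence $G$ is finite. ∎

**Proof of (6).** The ideal contains the finite-rank operators. Given finitely many of these, say $T_i$, choose finite-rank projections $P_1,P_2$ with $P_1T_i=T_i=T_iP_2$. Then $P_1+P_2-P_2P_1$ is a local unit for the $T_i$. So the finite-rank operators form a tame subspace, and Theorem A(a) applies. ∎

## 5. An approximately amenable proper Segal algebra

We use Reiter's definition [R]. A *Segal algebra* on $G$ is a dense, left-translation-invariant subspace of $L^1(G)$, complete in a norm dominating $\|\cdot\|_1$, on which left translation is isometric and strongly continuous. It is *proper* if it differs from $L^1(G)$.

The idea of combining a bounded left approximate identity with an unbounded right one is due to Ghahramani and Read [GR], who used $c_0$-sums of algebras of compact operators. We first adapt it to dense left ideals.

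**Lemma 5.1.** *Let $B$ be an amenable Banach algebra. Let $S$ be a dense left ideal of $B$, complete in a norm satisfying $\|s\|_B\le\|s\|_S$ and $\|bs\|_S\le\|b\|_B\|s\|_S$. Suppose that $S$ has a bounded left approximate identity.*

*Then there is $C_0$ such that, for all $v\in1+S$, finite $X\subseteq S$ and $\varepsilon>0$, some $d\in S^\#\widehat\otimes S^\#$ satisfies*
$$\Delta(d)=1,\qquad\|d\|\le C_0\|v\|,\qquad\|xd-dx\|\le C_0\|xv\|+\varepsilon\quad(x\in X).$$

*Proof.* Elements of $S^\#$ are measured in the norm of $S^\#$. Let $C$ bound the left approximate identity of $S$. By Johnson's theorem [J2], there is a net $(m_\lambda)$ in $B\widehat\otimes B$, bounded by some $N$, with $bm_\lambda-m_\lambda b\to0$ and $\Delta(m_\lambda)b\to b$ for $b\in B$. Products are dense in $S$, so also $\Delta(m_\lambda)s\to s$ in $S$ for $s\in S$.

Fix $\delta\in(0,1)$. Choose $w\in1+S$ with $\|w\|\le1+C$ and $\|v\|\|wx\|\le\delta$ for $x\in X$. Put $d_0=v\otimes w$ and $r=1-vw\in S$. Then $\|r\|\le(1+C)\|v\|$, and for $x\in X$,
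$$\|xr-rx\|\le\|xd_0-d_0x\|\le(1+C)\|xv\|+\delta.\tag{5}$$

For $e,s\in S$, define
$$\Theta_{e,s}:B\widehat\otimes B\to S\widehat\otimes S,\qquad b\otimes b'\mapsto be\otimes b's.$$
This map has norm at most $\|e\|\|s\|$. Choose $m=m_\lambda$ such that
$$\|\Delta(m)r-r\|<\delta,\qquad\|r\|\,\|xm-mx\|_{B\widehat\otimes B}\le\delta\quad(x\in X).$$
Write $m=\sum_kb_k\otimes b_k'$ with $\sum_k\|b_k\|_B\|b_k'\|_B<\infty$. As $e$ runs through the bounded left approximate identity of $S$,
$$\Delta(\Theta_{e,r}m)=\sum_kb_k\,e\,(b_k'r)\longrightarrow\Delta(m)r\quad\text{in }S.$$
So there is $e$ with $\|e\|\le C$ such that $d_1=\Theta_{e,r}m$ satisfies $\|r-\Delta(d_1)\|<\delta$. For $x\in X$ we have
$$xd_1-d_1x=\Theta_{e,r}(xm-mx)+\Theta_{e,\,xr-rx}(m),$$
which has norm at most $C\delta+CN\|xr-rx\|$.

Put $d=d_0+d_1+(r-\Delta(d_1))\otimes1$ and $C_0=(1+C)(1+CN)+1$. Then $\Delta(d)=1$ and $\|d\|\le C_0\|v\|$. By (5),
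$$\|xd-dx\|\le C_0\|xv\|+(1+C+CN+2\|x\|)\delta\qquad(x\in X).$$
It remains to take $\delta$ small. ∎

### Proof of Theorem C

**The group.** Let $I=\{1,2,\dots\}\times\mathbb Z$ and $K=\{\pm1\}^I$, a compact abelian group. Let $G=K\rtimes\mathbb Z$, where the generator $\gamma$ of $\mathbb Z$ acts by
$$(\gamma t\gamma^{-1})(k,j)=t(k,j-1).$$
This group is compactly generated, unimodular and metabelian. In particular it is amenable, so $L^1(G)$ is amenable [J1].

The group $G$ acts isometrically on $\ell^\infty(I)$ by
$$(\pi(t\gamma^n)\xi)(k,j)=t(k,j)\,\xi(k,j-n).$$
Each coordinate is a bounded continuous function on $G$. Integrating coordinatewise and using Fubini's theorem, we obtain a contractive homomorphism $\pi:M(G)\to\mathcal B(\ell^\infty(I))$.

For $F\subseteq I$, let $p_F\in M(G)$ be the normalized Haar measure of the subgroup $K_F=\{t\in K:\ t|_F=1\}$. Then
$$p_F*p_{F'}=p_{F\cap F'},\qquad\pi(p_F)=\text{multiplication by }1_F.$$
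For finite $F$, the subgroups $K_F$ are open and form a neighbourhood base at the identity. The corresponding $p_F$ therefore lie in $L^1(G)$ and form an approximate identity for $L^1(G)$.

**The algebra.** Let $\xi_k$ be the indicator function of $\{k\}\times\mathbb Z$. Define
$$S=\Big\{f\in L^1(G):\ \lim_{k\to\infty}k\|\pi(f)\xi_k\|_\infty=0\Big\},\qquad\|f\|_S=\|f\|_1+\sup_kk\|\pi(f)\xi_k\|_\infty.$$
This is the graph norm of a closed operator from $L^1(G)$ into a $c_0$-sum of copies of $\ell^\infty(I)$, so $S$ is complete. For $\mu\in M(G)$ and $f\in S$ we have $\mu*f\in S$ and $\|\mu*f\|_S\le\|\mu\|\|f\|_S$. In particular, left translations are isometries of $S$.

We also have
$$k\|\pi(\mu*f-f)\xi_k\|_\infty\le\min\big(k\|\mu*f-f\|_1,\ (1+\|\mu\|)\,k\|\pi(f)\xi_k\|_\infty\big).$$
Using the first bound for small $k$ and the second for large $k$ gives:

> (∗) If $(\mu_i)$ is a bounded net in $M(G)$, $f\in S$, and $\mu_i*f\to f$ in $L^1(G)$, then $\mu_i*f\to f$ in $S$.

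So left translation is strongly continuous on $S$. For finite $F$ we have $L^1(G)*p_F\subseteq S$, so $S$ is dense in $L^1(G)$. Thus $S$ is a Segal algebra. It is proper, by the open mapping theorem, because
$$\|p_{\{(k,0)\}}\|_1=1,\qquad\|p_{\{(k,0)\}}\|_S=1+k.$$

**A bounded left approximate identity.** For finite $F\subseteq I$, choose $n$ such that $F$ is disjoint from its translate by $n$ in the second coordinate. Put
$$e_F=p_F-p_F*\delta_{\gamma^n}+p_F*\delta_{\gamma^n}*p_F.$$
The last term lies in the kernel of $\pi$, and $\pi(\gamma^n)\xi_k=\xi_k$. Hence $\pi(e_F)\xi_k=0$ for every $k$, and
$$\|e_F\|_S=\|e_F\|_1\le3.$$
For $f\in S$,
$$e_F*f-f=(p_F*f-f)+p_F*\delta_{\gamma^n}*(p_F*f-f).$$
By (∗), this tends to $0$ in $S$ as $F$ increases. So Lemma 5.1 applies to $S\subseteq L^1(G)$.

**Approximation on the right.** Put
$$q_m=p_{\{1,\dots,m\}\times\mathbb Z},\qquad u_{m,n}=p_{\{1,\dots,m\}\times\{-n,\dots,n\}}.$$
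Let $f\in S$. The supports of the probability measures $q_m$ shrink to the identity, so $f*q_m\to f$ in $L^1(G)$. Also, $\pi(f*q_m)\xi_k$ equals $\pi(f)\xi_k$ for $k\le m$ and vanishes for $k>m$. Therefore
$$\|f*q_m\|_S\le\|f\|_S,\qquad\lim_m\|f-f*q_m\|_S=0.\tag{6}$$
On $L^1(G)*q_m$ we have $\|\cdot\|_S\le(1+m)\|\cdot\|_1$. For $n\ge m$ we have $u_{m,n}=u_{n,n}*q_m$, and $f*u_{n,n}\to f$ in $L^1(G)$. Hence
$$\|u_{m,n}\|_S\le1+m,\qquad\lim_n\|f*u_{m,n}-f*q_m\|_S=0.\tag{7}$$

**Derivations.** Let $D:S\to Y^*$ be a continuous derivation into a dual Banach bimodule. Let $1\in S^\#$ act as the identity, and set $D(1)=0$. Define a bounded linear map
$$\Lambda:S^\#\widehat\otimes S^\#\to Y^*,\qquad\Lambda(a\otimes b)=a\cdot D(b).$$
If $\Delta(d)=1$, the derivation identity gives
$$x\cdot\Lambda(d)-\Lambda(d)\cdot x-D(x)=\Lambda(xd-dx)\qquad(x\in S).\tag{8}$$

Fix $m$, and apply Lemma 5.1 with $v=1-u_{m,n}$. As $n\to\infty$, $X$ increases and $\varepsilon\to0$, we obtain a net of tensors $d$ bounded by $C_0(m+2)$. Let $y_m\in Y^*$ be a weak* cluster point of the net $\Lambda(d)$. By (7), (8) and weak* lower semicontinuity of the norm,
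$$\|x\cdot y_m-y_m\cdot x-D(x)\|\le C_0\|\Lambda\|\,\|x-x*q_m\|_S\qquad(x\in S).$$
By (6), the right side is at most $2C_0\|\Lambda\|\|x\|_S$ and tends to $0$ as $m\to\infty$. So $D$ is the pointwise limit of a bounded sequence of inner derivations. Thus $S$ is boundedly approximately amenable. ∎

**Remark.** The union of the spaces $p_F*S*p_F$, over finite $F$, is a subspace of $S$ with local units. It is dense by (6), (7) and (∗). Yet $S$ has no bounded right approximate identity, since one would give $\|f\|_S\le C\|f\|_1$ on $S$. So Theorem A(b) fails without its centrality hypothesis.
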